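\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Reflexivity of almost unitary contractions]{The trace class is the exact threshold for reflexivity of almost unitary contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

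\begin{abstract}
A contraction $T$ of class $C_{1\cdot}$ is known to be reflexive if $I-T^*T$ is of trace class.
It is shown that the trace class cannot be replaced by any larger ideal.
Namely, for every absolutely continuous reductive unitary operator $U$ and every nonincreasing
nonsummable sequence $\{\alpha_j\}$, a nonreflexive contraction $T$ is constructed which is
quasisimilar to $U$ and satisfies $s_j(I-T^*T)\leq\alpha_j$ for all $j$.
\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces below are complex and separable, and all operators are bounded.
For an operator $T$, the symbol $\Lat T$ stands for the lattice of its invariant subspaces, and $\Alg T$
stands for the closure of the polynomials in $T$ in the weak operator topology. The operators which leave
every element of $\Lat T$ invariant form an algebra $\Alg\Lat T$, which contains $\Alg T$.
One says that $T$ is \emph{reflexive} if the two algebras coincide.

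A \emph{quasiaffinity} is an injective transformation with dense range. Two operators $T$ and $R$ are
\emph{quasisimilar} if $XT=RX$ and $YR=TY$ for some quasiaffinities $X$ and $Y$.
A contraction $T$ belongs to the class $C_{1\cdot}$ if $T^nx\to0$ only for $x=0$, and to the class $C_{11}$ if
both $T$ and $T^*$ belong to $C_{1\cdot}$. The contractions of class $C_{11}$ are precisely the contractions
quasisimilar to unitary operators. For this fact and for the $H^\infty$-functional calculus see \cite{nfbk}.

Let $\mathbf m$ be the normalized Lebesgue measure on the unit circle $\mathbb T$. The spectral measure of
an absolutely continuous unitary operator $U$ is equivalent to $\mathbf m|_\omega$ for a Borel set
$\omega\subset\mathbb T$. The operator $U$ is \emph{reductive}, that is, all its invariant subspaces reduce it,
exactly when $\mathbf m(\omega)<1$ \cite{wermer}.

The singular numbers of a compact operator $K$ are written as $s_1(K)\geq s_2(K)\geq\dots$, and
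$\mathfrak S_p$ is the ideal defined by the condition $\sum_js_j(K)^p<\infty$. In particular,
$\mathfrak S_1$ is the trace class.

Unitary operators are reflexive by a theorem of Sarason \cite{sarason}, and isometries are reflexive by
a theorem of Deddens \cite{deddens}. Wu extended these results to contractions of classes $C_{11}$ and
$C_{1\cdot}$ with finite defect indices \cite{wu1}, \cite{wu2}. Further progress went in two directions.
In the first one, $T$ is assumed to be close to an isometry. The following result is due to Bercovici and
Takahashi \cite{bt}; a criterion of reflexivity for arbitrary contractions with $I-T^*T\in\mathfrak S_1$
was found by Kapustin \cite{kapustin}.

\begin{theoremA}
If $T$ is a contraction of class $C_{1\cdot}$ and $I-T^*T\in\mathfrak S_1$, then $T$ is reflexive.
\end{theoremA}

In the second direction, the spectrum of $T$ is assumed to be large. The following result is due to
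Brown and Chevreau \cite{bc}; see also \cite{takahashi} and \cite[Ch.~IX]{nfbk}.

\begin{theoremB}
An absolutely continuous contraction whose $H^\infty$-functional calculus is isometric is reflexive.
\end{theoremB}

Theorem B covers all contractions quasisimilar to a nonreductive absolutely continuous unitary operator.
In the reductive case, the question remains how far Theorem A extends. We know of no published
result which decides whether $\mathfrak S_1$ can be replaced there by $\mathfrak S_p$ with some $p>1$, or
by the ideal of all compact operators.

In this paper the question is answered for all ideals at once. Let $U$ be an absolutely continuous reductive
unitary operator on a nonzero space, and let $\alpha_1\geq\alpha_2\geq\dots>0$ satisfy $\sum_j\alpha_j=\infty$.
A nonreflexive contraction $T$ is constructed such that $T$ is quasisimilar to $U$, $\sigma(T)=\sigma(U)$, and
$s_j(I-T^*T)\leq\alpha_j$ for all $j$ (Theorem \ref{thmmain}). Consequently, for contractions
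quasisimilar to absolutely continuous unitary operators, no condition on $U$ and on the ideal containing $I-T^*T$
implies reflexivity, except those covered by Theorems A and B (Corollary \ref{corideal}).

The construction is carried out in the upper half-plane. A point mass is swept towards the real line
along a tree, in the spirit of \cite{bsz}. The heights of the vertices of the tree are prescribed by the $\alpha_j$,
and this is where the divergence of $\sum_j\alpha_j$ is needed. Each vertex carries several dissipative operators, which are
coupled in such a way that a functional of rank two can transport the mass down the tree, while a
functional of rank one cannot. This difference between ranks one and two is the phenomenon discovered by Larson and Wogen
for biorthogonal systems with tridiagonal matrices \cite{lw}; see also \cite{as}, \cite{klp}, and, for an
interpretation in terms of flows, \cite{pyshkin}. Our coupling is a finite version of theirs. The main task is to realize it
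inside a dissipative operator with a small imaginary part.

We use the following notation. The Lebesgue measure of $F\subset\mathbb R$ is $|F|$, and $M_F$ is the multiplication by the
variable $t$ on $L^2(F)$. The open half-planes are $\mathbb C_\pm$, and $P_\pm$ are the
orthogonal projections of $L^2(\mathbb R)$ onto $H^2(\mathbb C_\pm)$. For $\lambda\in\mathbb C_+$ set
$$p_\lambda(t)=\frac1\pi\frac{\im\lambda}{|t-\lambda|^2};\qquad\text{then}\quad \|p_\lambda\|_1=1,\quad
\|p_\lambda\|_2^2=\frac1{2\pi\im\lambda}.$$
An operator $A$ is \emph{dissipative} if $\im A=(A-A^*)/2\ii\geq0$; then $\|\ee^{\ii\tau A}\|\leq1$ for $\tau\geq0$.
We write $(u\otimes v)x=(x,v)u$. The letter $C$ denotes absolute constants, which may vary from line to line.

\section{Three lemmas on dissipative operators}

The first lemma is a standard estimate of triangular truncation.

\begin{lemma}\label{lemnorm}
Let $A$ be dissipative and similar to a selfadjoint operator. Suppose that $\im A\in\mathfrak S_1$ and
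$\sigma(A)\subset[a-r,a+r]$. Then $\|A-aI\|\leq r+2\operatorname{tr}\im A$.
\end{lemma}

\begin{proof}
Split $[a-r,a+r]$ into disjoint intervals $J_1,\dots,J_s$ of length at most $\rho$, and take $t_k\in J_k$.
Let $E_k$ be the spectral idempotent of $A$ for $J_k$, let $\mathcal M_k$ be the range of $E_1+\dots+E_k$, and let $Q_k$ be the
orthogonal projection onto $\mathcal M_k\ominus\mathcal M_{k-1}$. For $x\in\mathcal M_k$ we have
$Q_k(A-t_kI)x=Q_k(A-t_kI)E_kx$. Hence $\|Q_kAQ_k-t_kQ_k\|\leq c\rho$, where $c$ depends only on $A$.
If $j<k$, then $Q_kAQ_j=0$, and so $Q_jAQ_k=2\ii Q_j(\im A)Q_k$.
Write $\im A=\sum_lv_l\otimes v_l$. The Hilbert--Schmidt norm of $\sum_{j<k}Q_j(v_l\otimes v_l)Q_k$ is at most
$\|v_l\|^2$. Thus $\|A-aI\|\leq r+c\rho+2\operatorname{tr}\im A$. Let $\rho\to0$.
\end{proof}

The next lemma gives an operator with real spectrum which almost has a prescribed nonreal eigenvalue.
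It is a concrete form of the functional model with a scalar outer characteristic function.

\begin{lemma}\label{lemport}
Let $\lambda=a+\ii\delta\in\mathbb C_+$, let $0<\varepsilon\leq1/2$, and let $F\subset[a-\delta,a+\delta]$ be a
compact set with $|F|>0$. There exist an equivalent inner product $(\cdot,\cdot)$ on $L^2(F)$, vectors
$u,e,g\in L^\infty(F)$, a number $\kappa$, and a function $q$ on $\mathbb R$ with the following properties.
The operator $A=M_F$, considered in the new inner product, satisfies
\begin{gather}
2\im A=u\otimes u,\qquad \|u\|^2=2\delta\log(1/\varepsilon),\label{port1}\\
(A-\lambda I)e=\kappa u,\qquad|\kappa|\leq\varepsilon\sqrt{2\delta},\qquad\|e\|\leq1,\qquad\|g\|\leq2,\qquad(e,g)=1,\label{port2}\\
(f(A)e,g)=\int_{\mathbb R}fq\,\dd t\ \text{ for } f\in H^\infty(\mathbb C_+),\qquad|q-p_\lambda|\leq2\varepsilon p_\lambda.\label{port3}
\end{gather}
\end{lemma}

\begin{proof}
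Set
$$b=\frac{2\pi\delta\log(1/\varepsilon)}{|F|},\qquad
\theta(z)=\exp\Bigl(\frac{\ii b}{\pi}\int_F\frac{\dd t}{t-z}\Bigr),\quad z\in\mathbb C_+.$$
Then $|\theta|=\ee^{-b}$ a.e. on $F$, $|\theta|=1$ on $\mathbb R\setminus F$, and
$\theta^{\pm1}-1\in H^2(\mathbb C_+)\cap H^\infty(\mathbb C_+)$. Since $p_\lambda\geq1/(2\pi\delta)$ on $F$, we have
$|\theta(\lambda)|\leq\varepsilon$. Set $\eta=\ee^{-2b}/(1-\ee^{-2b})$ and
$$(x,y)=\int_{F}(P_-x+\eta x)\overline y\,\dd t,\qquad x,y\in L^2(F)\subset L^2(\mathbb R).$$
This inner product is equivalent to the usual one. The Cauchy formula gives
$P_-(tx)-tP_-x=\frac{\ii}{2\pi}\int x\,\dd t$. Therefore,
\begin{equation}\label{imag}
(Ax,y)-(x,Ay)=\frac{\ii}{2\pi}\int x\,\dd t\ \overline{\int y\,\dd t}.
\end{equation}

The function $\psi=1/\theta-\overline\theta$ is bounded and vanishes off $F$. We have $P_+\psi=1/\theta-1$,
$P_-\psi=1-\overline\theta$, and $\eta\psi=\overline\theta$ on $F$. Hence $P_-\psi+\eta\psi=1$ on $F$, that is,
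$(x,\psi)=\int x\,\dd t$. Set $u=\psi/\sqrt{2\pi}$. Then $2\im A=u\otimes u$ by \eqref{imag}.
Comparing the coefficients of $1/z$ at infinity in the equality $P_+\psi=1/\theta-1$, we find that
$\int\psi\,\dd t=2b|F|$. So $\|u\|^2=b|F|/\pi$, and \eqref{port1} is proved.

Set
$$e=\sqrt{\frac\delta\pi}\,\frac{\theta(\lambda)\psi}{t-\lambda},\qquad\kappa=\sqrt{2\delta}\,\theta(\lambda).$$
Then $(A-\lambda I)e=\kappa u$. Since
$P_-\bigl(\psi/(t-\lambda)\bigr)=\bigl(1/\theta(\lambda)-\overline\theta\bigr)/(t-\lambda)$, we have
$P_-e+\eta e=\sqrt{\delta/\pi}\,(t-\lambda)^{-1}$ on $F$. Consequently, for $f\in H^\infty(\mathbb C_+)$,
$$(f(A)e,e)=\int f\,\theta(\lambda)\Bigl(\frac1\theta-\overline\theta\Bigr)p_\lambda\,\dd t
=\int f\bigl(1-\theta(\lambda)\overline\theta\bigr)p_\lambda\,\dd t.$$
In particular, $\|e\|^2=1-|\theta(\lambda)|^2$. It remains to set $g=e/\|e\|^2$ and
$q=(1-\theta(\lambda)\overline\theta)p_\lambda/\|e\|^2$.
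\end{proof}

The third lemma allows one to enlarge the imaginary part by a similarity.

\begin{lemma}\label{lemgram}
Let $F\subset\mathbb R$ be compact, and let $A=M_F$ act on $L^2(F)$ with an equivalent inner product. Let
$v_1,\dots,v_s\in L^\infty(F)$. The formula
\begin{equation}\label{gram}
(Gy,y)=\|y\|^2+\sum_{l=1}^s\int_0^\infty|(\ee^{\ii\tau A}v_l,y)|^2\,\dd\tau
\end{equation}
defines a bounded operator $G\geq I$, and $\widetilde A=G^{-1/2}AG^{1/2}$ satisfies
\begin{equation}\label{gramim}
2\im\widetilde A=G^{-1/2}\Bigl(2\im A+\sum_{l=1}^sv_l\otimes v_l\Bigr)G^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The boundedness of $G$ follows from the Plancherel theorem. Let $G_l$ be the operator given by the $l$th
integral in \eqref{gram}. For $r>0$,
$$\ee^{\ii rA}G_l\ee^{-\ii rA^*}=G_l-\int_0^r(\ee^{\ii\tau A}v_l)\otimes(\ee^{\ii\tau A}v_l)\,\dd\tau.$$
Differentiation at $r=0$ gives $AG_l-G_lA^*=\ii\,v_l\otimes v_l$. Now \eqref{gramim} follows from the equality
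$\widetilde A-\widetilde A^*=G^{-1/2}(AG-GA^*)G^{-1/2}$.
\end{proof}

\section{Sweeping of Poisson kernels}\label{sectree}

For $n\geq1$ set
$$\varepsilon_n=64^{-n},\qquad R_n=16^n,\qquad\text{so that}\quad R_n^{-3}=\varepsilon_n^2.$$
Let $E\subset\mathbb R$ be a compact set with $|E|>0$. A point $\lambda\in\mathbb C_+$ will be called
\emph{$n$-admissible} if $\re\lambda$ is a density point of $E$,
\begin{equation}\label{admissible}
\im\lambda\leq\varepsilon_n^4,\qquad\text{and}\qquad\int_{\mathbb R\setminus E}p_\lambda\,\dd t\leq\varepsilon_n^2.
\end{equation}
By Fatou's theorem, for almost every $a\in E$ the point $a+\ii s$ is $n$-admissible for all small $s>0$.

\begin{lemma}\label{lemsweep}
Let $\lambda$ be $n$-admissible, and set $\delta=\im\lambda$. Let $b_1\geq b_2\geq\dots>0$ be such that $b_k\to0$ and
$\sum_kb_k=\infty$, and let $k_0\in\mathbb N$. There exist a finite set $\mathcal K$ of integers greater than $k_0$,
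$(n+1)$-admissible points $\mu_k$, and numbers $d_k>0$, $k\in\mathcal K$, such that
\begin{gather}
\im\mu_k=b_k\leq\delta,\qquad|\re\mu_k-\re\lambda|\leq R_n\delta,\qquad
\sum_{k\in\mathcal K}\im\mu_k\leq3\varepsilon_n^{-2}R_n\delta,\label{sweep1}\\
\sum_{k\in\mathcal K}d_k\leq1,\qquad
\Bigl\|\sum_{k\in\mathcal K}d_kp_{\mu_k}-p_\lambda\Bigr\|_2\leq\frac{C\varepsilon_n}{\sqrt\delta},\qquad
\Bigl\|\sum_{k\in\mathcal K}d_kp_{\mu_k}-p_\lambda\Bigr\|_1\leq\frac C{R_n}.\label{sweep2}
\end{gather}
\end{lemma}

\begin{proof}
Set $J=[\re\lambda-R_n\delta,\re\lambda+R_n\delta]$. By Egorov's theorem, after increasing $k_0$, we can find a compact
set $E_1\subset E\cap J$ such that $\int_{(E\cap J)\setminus E_1}p_\lambda\,\dd t\leq\varepsilon_n^2$ and
$a+\ii b_k$ is $(n+1)$-admissible for all $a\in E_1$ and $k>k_0$. We may assume that $b_{k_0}\leq\delta$.
Let $\varphi=p_\lambda$ on $E_1$ and $\varphi=0$ elsewhere. By \eqref{admissible},
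\begin{equation}\label{cut}
\|p_\lambda-\varphi\|_2^2\leq2\varepsilon_n^2\|p_\lambda\|_\infty+\int_{\mathbb R\setminus J}p_\lambda^2\,\dd t
\leq\frac{C\varepsilon_n^2}\delta.
\end{equation}

For $l>k_0$ we cover $E_1$ from left to right by disjoint intervals $I_k=[a_k,a_k+b_k)$, $k=l,l+1,\dots$, where $a_k$
is the least point of $E_1$ which is not yet covered. The process is finite, because $\sum_kb_k=\infty$.
The total length of the intervals is at most $3R_n\delta$. Set
$$\varphi_l=\sum_k\Bigl(\int_{I_k}\varphi\,\dd t\Bigr)p_{a_k+\ii b_k}.$$
For $f\in L^2(\mathbb R)$ and $t\in I_k$, the Poisson integral of $|f|$ at $a_k+\ii b_k$ does not exceed $Cf^*(t)$,
where $f^*$ is the Hardy--Littlewood maximal function \cite[Ch.~I]{garnett}. Hence
$|\int\varphi_lf\,\dd t|\leq C\int\varphi f^*\,\dd t$, and so $\|\varphi_l\|_2\leq C\|\varphi\|_2$.
If $f$ is continuous and compactly supported, then $\int\varphi_lf\,\dd t\to\int\varphi f\,\dd t$ as $l\to\infty$.
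Thus $\varphi_l\to\varphi$ weakly in $L^2(\mathbb R)$.

Set $m=\varepsilon_n^{-2}$. Choose $l_1<\dots<l_m$ successively so that the corresponding coverings use disjoint sets of
indices $k$, and the inner products of the functions $\varphi_{l_i}-\varphi$ with each other are at most
$\|\varphi\|_2^2/m$ in modulus. Then
$$\Bigl\|\frac1m\sum_{i=1}^m\varphi_{l_i}-\varphi\Bigr\|_2^2\leq\frac{C\|\varphi\|_2^2}m\leq\frac{C\varepsilon_n^2}\delta.$$
Write $\frac1m\sum_i\varphi_{l_i}$ as $\sum_{k\in\mathcal K}d_kp_{\mu_k}$, omitting zero terms. Together with
\eqref{cut}, this gives all the assertions except the last one. To obtain it, set
$\Delta=\sum_kd_kp_{\mu_k}-p_\lambda$. Since $\int\Delta\,\dd t\leq0$ and $\Delta\geq-p_\lambda$,
$$\|\Delta\|_1\leq2\int\max(-\Delta,0)\,\dd t\leq2|J|^{1/2}\|\Delta\|_2+2\int_{\mathbb R\setminus J}p_\lambda\,\dd t
\leq\frac C{R_n}.\qedhere$$
\end{proof}

From here to the end of Sec.~\ref{secrank} the following data are fixed: a bounded Borel set $\Omega\subset\mathbb R$ with
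$|\Omega|>0$, and a sequence $\beta_1\geq\beta_2\geq\dots>0$ such that $\beta_k\to0$ and $\sum_k\beta_k=\infty$.

For each interval with rational endpoints which meets $\Omega$ in a set of positive measure, remove from $\Omega$
a part of this intersection of positive measure. Do it so that less than $|\Omega|/2$ is removed in total.
Take a compact subset $E$ of the remainder with $|E|>0$. Then
\begin{equation}\label{dense}
|J\cap\Omega|>0\ \text{ implies }\ |J\cap(\Omega\setminus E)|>0\ \text{ for every interval }J.
\end{equation}
Whenever a compact subset of $\mathbb R$ of positive measure is chosen, here and below, we replace it by the support of
the Lebesgue measure restricted to it.

Take $n_0$ such that $\sum_{n\geq n_0}C/R_n\leq1/2$, where $C$ is from \eqref{sweep2}. We construct a rooted tree.
Each vertex $v$ has a level $n(v)\geq n_0$, an index $k(v)\in\mathbb N$, a weight $c_v>0$, and an
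$n(v)$-admissible point $\lambda_v$ with
\begin{equation}\label{height}
\delta_v:=\im\lambda_v=\tfrac12\varepsilon_{n(v)}^2\beta_{k(v)}.
\end{equation}
Different vertices have different indices. The root $o$ has level $n_0$ and weight $1$; its point exists if $k(o)$ is large.
Suppose that a vertex $v$ of level $n$ is constructed. Apply Lemma \ref{lemsweep} to $\lambda_v$ and
$b_k=\frac12\varepsilon_{n+1}^2\beta_k$, with $k_0$ exceeding all indices used so far.
The children of $v$ have level $n+1$, indices $k\in\mathcal K$, points $\mu_k$, and weights $c_vd_k$.
We write $v'\succ v$ if $v'$ is a child of $v$. Each level is finite, and the sum of its weights is at most $1$.

Set $h_n=\sum_{n(v)=n}c_vp_{\lambda_v}$. By \eqref{sweep2}, $\|h_{n+1}-h_n\|_1\leq C/R_n$.
By \eqref{admissible}, $\int_{\mathbb R\setminus E}h_n\,\dd t\to0$. Therefore,
\begin{equation}\label{limit}
h_n\to h\ \text{ in }L^1(\mathbb R),\qquad h\geq0,\qquad h=0\ \text{ off }E,\qquad\int_Eh\,\dd t\geq\tfrac12.
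\end{equation}

Finally, choose pairwise disjoint compact sets of positive measure
$$F_v^j\subset(\Omega\setminus E)\cap[\re\lambda_v-\delta_v,\re\lambda_v+\delta_v],\qquad j=0,1,2,3,4.$$
They can be chosen one at a time, level by level. Indeed, the sets chosen earlier are at a positive distance from $E$,
and \eqref{dense} applies to every small interval centered at $\re\lambda_v$. Set
$$F=\bigcup_{v,j}F_v^j,\qquad\Sigma=E\cup F.$$
The sets $F_v^j$ accumulate only at points of $E$. Hence $\Sigma$ is a compact subset of $\Omega$, and each $F_v^j$ is
open and closed in $\Sigma$.

\section{Construction of $A$}

We divide the pairs $(v,j)$ into finite groups, which will be called \emph{blocks}. The pairs $(v,1)$, $(v,2)$, $(v,3)$,
and also the pair $(o,0)$, form \emph{single blocks}. The pair $(v,4)$ together with all pairs $(v',0)$, $v'\succ v$, forms the
\emph{hub} of $v$. The blocks $(v,1)$ and $(v,3)$ are \emph{odd}, and all other blocks are \emph{even}. For a block $N$ let $F_N$ be the
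union of the sets $F_v^j$ over $(v,j)\in N$.

\begin{proposition}\label{propblocks}
For every block $N$ there exists a dissipative operator $D_N$ on a Hilbert space $\mathcal H_N$, similar to $M_{F_N}$,
and for every $(v,j)\in N$ there exist vectors $u_v^j,e_v^j\in\mathcal H_N$, such that the following holds for
$\mathcal H=\oplus_N\mathcal H_N$ and $D=\oplus_ND_N$. Below, $n=n(v)$.
\begin{enumerate}[\upshape(a)]
\item If $N$ is a single block $(v,j)$ or the hub of $v$, then $\|D_N-(\re\lambda_v)I\|\leq C\varepsilon_n$.
\item We have $(D-\lambda_vI)e_v^j=\kappa_v^ju_v^j$ for even $j$ and $(D^*-\overline{\lambda_v}I)e_v^j=\kappa_v^ju_v^j$ for odd $j$,
where $|\kappa_v^j|\leq\varepsilon_n\sqrt{2\delta_v}$.
\item For every $x\in\mathcal H$,
$$\sum_{v,j}|(x,e_v^j)|^2\leq\|x\|^2,\qquad
\sum_{v,j}\bigl(|(x,u_v^j)|^2+2\delta_v|(x,e_v^j)|^2\bigr)\leq2((\im D)x,x).$$
\item The operator $\im D$ is compact, and $s_{15k+1}(2\im D)\leq3\beta_{k+1}$ for $k\geq0$.
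\item Each single block $N=(v,j)$ has a vector $g_v^j\in\mathcal H_N$ with $(e_v^j,g_v^j)=1$ and $\|g_v^j\|\leq C$.
\item Let $N$ be the hub of $v$. The vector
\begin{equation}\label{ww}
w_v=\sum_{v'\succ v}\sqrt{c_{v'}}\,e_{v'}^0-\sqrt{c_v}\,e_v^4
\end{equation}
satisfies $\|w_v\|\leq C4^{-n}\sqrt{c_v}$. There is $y_v\in\mathcal H_N$ with $\|y_v\|\leq C\sqrt{c_v}$,
$$(e_v^4,y_v)=\sqrt{c_v},\qquad(e_{v'}^0,y_v)=\sqrt{c_{v'}}\quad(v'\succ v),$$
and $|(f(D_N)e_v^4,y_v)-\sqrt{c_v}f(\lambda_v)|\leq2\varepsilon_n\sqrt{c_v}\|f\|_\infty$ for $f\in H^\infty(\mathbb C_+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For even $j$ apply Lemma \ref{lemport} to $\lambda_v$, $\varepsilon_{n(v)}$, $F_v^j$. For odd $j$ apply it to
$-\overline{\lambda_v}$, $\varepsilon_{n(v)}$, $-F_v^j$. Denote the resulting vectors and functions by
$\hat u_v^j$, $\hat e_v^j$, $\hat g_v^j$, $q_v^j$. Let $A_N$ be the orthogonal sum of the resulting operators over
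$(v,j)\in N$, and let $\mathcal H_N$ be its space. In the hub of $v$ set
$$\hat w_v=\sum_{v'\succ v}\sqrt{c_{v'}}\,\hat e_{v'}^0-\sqrt{c_v}\,\hat e_v^4,\qquad
\hat y_v=\sum_{v'\succ v}\sqrt{c_{v'}}\,\hat g_{v'}^0+\sqrt{c_v}\,\hat g_v^4,\qquad
\gamma_v=\frac{\delta_v}{\varepsilon_n^2c_v}.$$
Note that $\|\hat w_v\|^2\leq2c_v$ and $\|\hat y_v\|^2\leq8c_v$.

Apply Lemma \ref{lemgram} to $A_N$ and the vectors $\sqrt{2\delta_v}\,\hat e_v^j$, $(v,j)\in N$. If $N$ is the hub of $v$, add
$\sqrt{\gamma_v}\,\hat w_v$ to this list. We obtain operators $G_N$ and $\widetilde A_N$. Set $D_N=\widetilde A_N$ for even blocks
and $D_N=-\widetilde A_N^{\,*}$ for odd blocks. In both cases $\im D_N=\im\widetilde A_N\geq0$, and $D_N$ is similar to $M_{F_N}$. Set
$$u_v^j=G_N^{-1/2}\hat u_v^j,\qquad e_v^j=G_N^{-1/2}\hat e_v^j,\qquad g_v^j=G_N^{1/2}\hat g_v^j,\qquad y_v=G_N^{1/2}\hat y_v.$$
Then $w_v=G_N^{-1/2}\hat w_v$. Assertion (b) follows from \eqref{port2}.

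Let $S=\oplus_NG_N^{-1/2}$; this is a contraction. By \eqref{gramim}, $2\im D=S(K_1+K_2+K_3)S$, where
$$K_1=\sum_{v,j}\hat u_v^j\otimes\hat u_v^j,\qquad K_2=\sum_{v,j}2\delta_v\,\hat e_v^j\otimes\hat e_v^j,\qquad
K_3=\sum_v\gamma_v\,\hat w_v\otimes\hat w_v.$$
The vectors in each of the three sums are pairwise orthogonal. This gives (c). By \eqref{port1} and \eqref{height},
a vertex $v$ contributes to each $K_i$ at most five eigenvalues, none of which exceeds $\beta_{k(v)}$. Since the indices $k(v)$ are
distinct, $s_{5k+1}(K_i)\leq\beta_{k+1}$. Now (d) follows from Ky Fan's inequality for the singular numbers of a sum.

Let $N$ be the hub of $v$. By \eqref{sweep1}, $F_N$ lies within $(R_n+1)\delta_v$ of $\re\lambda_v$, and
$$2\operatorname{tr}\im D_N\leq\frac{6\delta_v}{\varepsilon_n^2}+
\sum_{v'\succ v}2\delta_{v'}\Bigl(1+\log\frac1{\varepsilon_{n+1}}\Bigr)\leq\frac{C\delta_v}{\varepsilon_n^3}.$$
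Since $\delta_v\leq\varepsilon_n^4$, Lemma \ref{lemnorm} gives (a) for hubs. For single blocks the same argument applies, without the sum over children.

By \eqref{port3} and the Plancherel theorem, for all $(v,j)$ and the block $N$ containing $(v,j)$,
\begin{equation}\label{self}
2\delta_v\int_0^\infty|(\ee^{\ii\tau A_N}\hat e_v^j,\hat g_v^j)|^2\,\dd\tau\leq4\pi\delta_v\|q_v^j\|_2^2\leq8.
\end{equation}
Together with \eqref{gram}, this proves (e).

It remains to prove (f). The equalities and the last estimate in (f) follow from \eqref{port2} and \eqref{port3}. For $\tau\geq0$,
$$(\ee^{\ii\tau A_N}\hat w_v,\hat y_v)=\int_{\mathbb R}\ee^{\ii\tau t}\Bigl(\sum_{v'\succ v}c_{v'}q_{v'}^0-c_vq_v^4\Bigr)\dd t.$$
By \eqref{port3} and \eqref{sweep2}, the $L^2$-norm of the function in parentheses is at most
$$\Bigl\|\sum_{v'\succ v}c_{v'}p_{\lambda_{v'}}-c_vp_{\lambda_v}\Bigr\|_2
+2\varepsilon_n\Bigl\|\sum_{v'\succ v}c_{v'}p_{\lambda_{v'}}\Bigr\|_2+2\varepsilon_nc_v\|p_{\lambda_v}\|_2
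\leq\frac{Cc_v\varepsilon_n}{\sqrt{\delta_v}}.$$
Hence $\gamma_v\int_0^\infty|(\ee^{\ii\tau A_N}\hat w_v,\hat y_v)|^2\,\dd\tau\leq Cc_v$. By \eqref{gram} and \eqref{self},
$\|y_v\|^2=(G_N\hat y_v,\hat y_v)\leq Cc_v$.

Set $A'=A_N-(\re\lambda_v)I$. Lemma \ref{lemnorm}, applied to each orthogonal summand of $A_N$, together with \eqref{port1} and
\eqref{sweep1}, gives $\|A'\|\leq CR_n\delta_v$. Since $A'$ is dissipative, $\|\ee^{\ii\tau A'}-I\|\leq\tau\|A'\|$ for $\tau\geq0$.
Set $r=\varepsilon_n/\delta_v$. For every $z\in\mathcal H_N$,
\begin{align*}
|(\hat w_v,z)|&\leq\frac1r\int_0^r|(\ee^{\ii\tau A_N}\hat w_v,z)|\,\dd\tau+r\|A'\|\|\hat w_v\|\|z\|\\
&\leq\bigl((\gamma_vr)^{-1/2}+C\varepsilon_nR_n\sqrt{c_v}\bigr)\|G_N^{1/2}z\|.
\end{align*}
Here $(\gamma_vr)^{-1/2}=8^{-n}\sqrt{c_v}$ and $\varepsilon_nR_n=4^{-n}$. Thus
$\|w_v\|=\|G_N^{-1/2}\hat w_v\|\leq C4^{-n}\sqrt{c_v}$.
\end{proof}

Now we couple the blocks. For a vertex $v$ of level $n$ set
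\begin{equation}\label{zz}
Z_v=4^n\,e_v^0\otimes e_v^1+16^n\,e_v^2\otimes e_v^1+4^n\,e_v^2\otimes e_v^3+4^n\,e_v^4\otimes e_v^3.
\end{equation}
So the hub of the parent of $v$ (the block $(o,0)$, if $v=o$) is joined to the hub of $v$ by a path which passes through
$(v,1)$, $(v,2)$, $(v,3)$. The operator $Z_v$ vanishes on the even blocks and takes values in them. Set
$Z_{[m]}=\sum_{n(v)\leq m}Z_v$. Then $Z_{[m]}^2=Z_{[m]}DZ_{[m]}=0$. Set
\begin{equation}\label{aam}
A_{[m]}=(I+Z_{[m]})D(I-Z_{[m]})=D+Z_{[m]}D-DZ_{[m]}.
\end{equation}

\begin{proposition}\label{propaa}
The operators $A_{[m]}$ converge in norm to an operator $A$. Furthermore, $\sigma(A)\subset\Sigma$, and
\begin{equation}\label{imaa}
\tfrac12\im D\leq\im A\leq\tfrac32\im D.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\mathcal H$ set $\rho_v^j(x)=|(x,u_v^j)|^2+2\delta_v|(x,e_v^j)|^2$. Let $Y=e_v^i\otimes e_v^j$ with even $i$ and odd $j$. Then
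$$YD-DY=e_v^i\otimes(D^*-\overline{\lambda_v}I)e_v^j-(D-\lambda_vI)e_v^i\otimes e_v^j.$$
By Proposition \ref{propblocks}(b),
$$|((YD-DY)x,x)|\leq\tfrac12\varepsilon_{n(v)}\bigl(\rho_v^i(x)+\rho_v^j(x)\bigr).$$
The coefficients in \eqref{zz} are at most $16^n$, and each $e_v^j$ occurs there at most twice. Hence
$$|((Z_vD-DZ_v)x,x)|\leq4^{-n(v)}\sum_{j=0}^4\rho_v^j(x).$$
By Proposition \ref{propblocks}(c),
$$|((A_{[m']}-A_{[m]})x,x)|\leq2\cdot4^{-m-1}((\im D)x,x)\quad(m'>m),$$
and $|((A_{[m]}-D)x,x)|\leq\frac12((\im D)x,x)$. The first estimate gives the convergence, and the second one gives \eqref{imaa}.

Let $z\notin\Sigma$. Each $D_N-zI$ is invertible. By Proposition \ref{propblocks}(a), the inverses are uniformly bounded, because
$\re\lambda_v\in E$ and each level is finite. So $\sigma(D)\subset\Sigma$. With respect to the decomposition of $\mathcal H$ into the
odd and even parts, $A$ is triangular with diagonal $D$. Therefore, $\sigma(A)\subset\Sigma$.
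\end{proof}

If $f$ is analytic in a neighborhood of $\Sigma$, then \eqref{aam} and Proposition \ref{propaa} give
\begin{equation}\label{calculus}
f(A)=\lim_m\,(I+Z_{[m]})f(D)(I-Z_{[m]})\quad\text{in norm}.
\end{equation}

\section{Spectral idempotents}

Let $\Pi_N$ be the orthogonal projection onto $\mathcal H_N$, and let $P_N$ be the Riesz idempotent of $A$ which corresponds to
the open and closed subset $F_N$ of $\Sigma$. Only finitely many $Z_v$ involve a given block. So, by \eqref{calculus},
\begin{equation}\label{riesz}
P_N=(I+Z_{[m]})\Pi_N(I-Z_{[m]})=\Pi_N+Z_{[m]}\Pi_N-\Pi_NZ_{[m]}
\end{equation}
for all sufficiently large $m$.

\begin{proposition}\label{propqs}
The operator $A$ is quasisimilar to $M_F$, and $F\subset\sigma(A)$.
\end{proposition}

\begin{proof}
The transformations $S_N=(I+Z_{[m]})|_{\mathcal H_N}$ and $S_N'=\Pi_N(I-Z_{[m]})$ do not depend on $m$ when $m$ is large. We have
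$$AS_N=S_ND_N,\qquad S_N'A=D_NS_N',\qquad S_N'S_N=I,\qquad S_N'S_{N'}=0\quad(N\neq N').$$
In particular, $F_N=\sigma(D_N)\subset\sigma(A)$. For an even block, $S_N$ is the imbedding of $\mathcal H_N$. For an odd block, it differs
from the imbedding by a transformation with values in finitely many even blocks. Hence the ranges of the $S_N$ span $\mathcal H$.
In the same way, the ranges of the $(S_N')^*$ span $\mathcal H$.

Let $V_N\colon L^2(F_N)\to\mathcal H_N$ be invertible and such that $D_NV_N=V_NM_{F_N}$. If numbers $t_N>0$ decrease fast enough, then
$$\oplus_Nf_N\mapsto\sum_Nt_NS_NV_Nf_N\qquad\text{and}\qquad x\mapsto\oplus_Nt_NV_N^{-1}S_N'x$$
are bounded. By the above, they are quasiaffinities which intertwine $M_F=\oplus_NM_{F_N}$ and $A$.
\end{proof}

The next proposition says that a functional of rank one carries no mass to infinity along the tree.

\begin{proposition}\label{proprankone}
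Let $x,y\in\mathcal H$ be such that $\sum_N|(P_Nx,y)|<\infty$. Then $\sum_N(P_Nx,y)=(x,y)$.
\end{proposition}

\begin{proof}
For a vertex $v$ of level $n$ set
\begin{gather*}
\phi_v=4^n(x,e_v^1)(e_v^0,y),\qquad\phi_v'=16^n(x,e_v^1)(e_v^2,y),\qquad\phi_v''=4^n(x,e_v^3)(e_v^2,y),\\
\zeta_v=(x,e_v^3)(e_v^0,y).
\end{gather*}
Then
\begin{equation}\label{quadratic}
\phi_v\phi_v''=\phi_v'\zeta_v.
\end{equation}
By \eqref{zz} and \eqref{riesz}, the difference $(P_Nx,y)-(\Pi_Nx,y)$ equals $\phi_v+\phi_v'$ for $N=(v,1)$, and it equals
$-\phi_v'-\phi_v''$ for $N=(v,2)$. Therefore, the numbers
$$\Delta_v=|\phi_v+\phi_v'|+|\phi_v'+\phi_v''|$$
are summable. By Proposition \ref{propblocks}(c), the numbers $|\zeta_v|$ are summable as well.

If $|\phi_v'|>2\Delta_v$, then $|\phi_v|\geq|\phi_v'|/2$ and $|\phi_v''|\geq|\phi_v'|/2$, and \eqref{quadratic} gives
$|\phi_v'|\leq4|\zeta_v|$. So in all cases $|\phi_v|\leq3\Delta_v+4|\zeta_v|$. Thus $\sum_v|\phi_v|<\infty$.

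Let $\mathcal N_m$ consist of the single blocks and the hubs of all vertices of level at most $m$. The only terms in \eqref{zz} which join
a block from $\mathcal N_m$ to a block outside $\mathcal N_m$ are the first terms for the vertices of level $m+1$. By \eqref{riesz},
$$\sum_{N\in\mathcal N_m}(P_Nx,y)=\sum_{N\in\mathcal N_m}(\Pi_Nx,y)-\sum_{n(v)=m+1}\phi_v.$$
The right-hand side tends to $(x,y)$ as $m\to\infty$.
\end{proof}

\section{A functional of rank two}\label{secrank}

Recall that the function $h$ is defined in \eqref{limit}.

\begin{proposition}\label{propranktwo}
There exist $x^{(1)},x^{(2)},y^{(1)},y^{(2)}\in\mathcal H$ such that
\begin{equation}\label{ranktwo}
(f(A)x^{(1)},y^{(1)})+(f(A)x^{(2)},y^{(2)})=\int_Efh\,\dd t
\end{equation}
for every rational function $f\in H^\infty(\mathbb C_+)$.
\end{proposition}

\begin{proof}
For $n\geq n_0$ set
\begin{align*}
X_n&=\sum_{n(v)=n}\bigl(2^nw_v-2^{-n}\sqrt{c_v}\,g_v^3\bigr)+2^n4^{-n-1}\sum_{n(v)=n+1}\sqrt{c_v}\,g_v^1,\\
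Y_n&=2^{-n}\sum_{n(v)=n}\bigl(y_v-\sqrt{c_v}\,g_v^2\bigr)-2^{-n}4^{-n-1}\sum_{n(v)=n+1}\sqrt{c_v}\,g_v^2.
\end{align*}
For $n=n_0-1$ use the same formulas, with the first sums replaced by $2^ne_o^0$ and $g_o^0$, respectively.
By Proposition \ref{propblocks}(e) and (f), $\|X_n\|+\|Y_n\|\leq C2^{-n}$ for $n\geq n_0$.
Let $x^{(1)}$, $y^{(1)}$ be the sums of $X_n$, $Y_n$ over odd $n$, and let $x^{(2)}$, $y^{(2)}$ be the sums over even $n$.

Fix $m\geq n_0$, and write $Z=Z_{[m]}$. We compute
\begin{equation}\label{partial}
\sum_{i=1,2}\bigl(f(D)(I-Z)x^{(i)},(I+Z^*)y^{(i)}\bigr)
\end{equation}
block by block. On odd blocks, $(I-Z)x^{(i)}$ coincides with $x^{(i)}$, and $(I+Z^*)y^{(i)}$ coincides with $Z^*y^{(i)}$.
On even blocks, $(I+Z^*)y^{(i)}$ coincides with $y^{(i)}$.

\emph{Odd blocks.} Let $n(v)=n\leq m$. Among the vectors $X_l$, only $X_{n-1}$ has a component in the block $(v,1)$. For the corresponding $i$, the
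component of $Z^*y^{(i)}$ in this block is $e_v^1$ multiplied by
$$4^n(Y_{n-1},e_v^0)+16^n(Y_{n-1},e_v^2)=2^{-n+1}\sqrt{c_v}\,(4^n-16^n4^{-n})=0.$$
Likewise, only $X_n$ has a component in the block $(v,3)$, and
$$4^n(Y_n,e_v^2)+4^n(Y_n,e_v^4)=0.$$
If $n(v)>m$, then $Z^*y^{(i)}$ has no component in these blocks. Thus odd blocks contribute nothing.

\emph{The blocks $(v,2)$.} Let $n(v)=n\leq m$. The components of $(I-Z)X_n$ and $Y_n$ in this block are
$$2^n\sqrt{c_v}\,e_v^2\qquad\text{and}\qquad-2^{-n}\sqrt{c_v}\,g_v^2.$$
The components of $(I-Z)X_{n-1}$ and $Y_{n-1}$ are
$$-2^{n-1}4^n\sqrt{c_v}\,e_v^2\qquad\text{and}\qquad-2^{-n+1}4^{-n}\sqrt{c_v}\,g_v^2.$$
So the two values of $i$ contribute $-c_v(f(D)e_v^2,g_v^2)$ and $c_v(f(D)e_v^2,g_v^2)$, which cancel.
If $n(v)>m$, then $(I-Z)x^{(i)}$ has no component in this block.

\emph{Hubs.} Let $n(v)=n$. Among the vectors $Y_l$, only $Y_n$ has a component in the hub of $v$; it equals $2^{-n}y_v$.
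By \eqref{ww} and \eqref{zz}, the component of $(I-Z)x^{(i)}$ in this hub, for the corresponding $i$, equals
$$0\ \text{ if } n<m,\qquad 2^nw_v+2^n\sqrt{c_v}\,e_v^4\ \text{ if } n=m,\qquad 2^nw_v\ \text{ if } n>m.$$
In the same way, $(I-Z)X_{n_0-1}$ has no component in the block $(o,0)$.

Consequently, \eqref{partial} equals
$$\sum_{n(v)=m}\sqrt{c_v}\,(f(D)e_v^4,y_v)+\sum_{n(v)\geq m}(f(D)w_v,y_v).$$
By Proposition \ref{propblocks}(f), the second sum is at most $C4^{-m}\|f(D)\|$ in modulus, and the first sum differs from
$$\sum_{n(v)=m}c_vf(\lambda_v)=\int_{\mathbb R}fh_m\,\dd t$$
by at most $2\varepsilon_m\|f\|_\infty$. Let $m\to\infty$, and apply \eqref{limit} and \eqref{calculus}.
\end{proof}

\section{Nonreflexive contractions}

Set $\varpi(z)=(z-\ii)/(z+\ii)$.

\begin{theorem}\label{thmmain}
Let $U$ be an absolutely continuous reductive unitary operator on a nonzero Hilbert space. Let
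$\alpha_1\geq\alpha_2\geq\dots>0$ be such that $\sum_j\alpha_j=\infty$. There exists a contraction $T$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $T$ is quasisimilar to $U$, and $\sigma(T)=\sigma(U)$. In particular, $T$ is of class $C_{11}$.
\item $I-T^*T$ is compact, and $s_j(I-T^*T)\leq\alpha_j$ for all $j$. Moreover, $s_j(T-V)\leq\alpha_j$ for all $j$ and some unitary operator $V$.
\item $\Alg\Lat T$ contains an orthogonal projection which does not belong to $\Alg T$. In particular, $T$ is not reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Cauchy condensation test, $\sum_j\min(\alpha_j,1/j)=\infty$. So we may assume that $\alpha_j\to0$.
Set $\beta_k=\alpha_{15k}/9$. Let the spectral measure of $U$ be equivalent to $\mathbf m|_\omega$; then $0<\mathbf m(\omega)<1$.
Take a bounded Borel set $\Omega\subset\mathbb R$ of positive measure such that $\varpi(\Omega)\subset\omega$.
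Let $E$, $F$, $\Sigma$, $h$, and $A$ be constructed from $\Omega$ and $\{\beta_k\}$ as above.

By the spectral theorem, $U$ is unitarily equivalent to $\varpi(M_F)\oplus U'$, where $U'$ is unitary and has
$\varpi(M_E)$ as an orthogonal summand. Set
$$T_1=\varpi(A),\qquad T=T_1\oplus U'.$$
Assertion (i) follows from Propositions \ref{propaa} and \ref{propqs}, since $\varpi(E)\subset\sigma(U')$.

We have
$$I-T_1^*T_1=4(A^*-\ii I)^{-1}(\im A)(A+\ii I)^{-1},\qquad\|(A+\ii I)^{-1}\|\leq1.$$
So $T$ is a contraction. By \eqref{imaa} and Proposition \ref{propblocks}(d), if $15k<j\leq15(k+1)$, then
$$s_j(I-T^*T)\leq3s_{15k+1}(2\im D)\leq9\beta_{k+1}\leq\alpha_j.$$
Since $T$ is invertible, $T=V|T|$ with a unitary $V$, and $0\leq I-|T|\leq I-T^*T$. This proves (ii).

Let $\mathcal E$ be the spectral measure of $U'$, and set
$$B=I_{\mathcal H}\oplus\mathcal E(\varpi(F)).$$
Regard $\sqrt h\in L^2(E)$ as a vector in the space of $U'$. The functional
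$$\Phi(Y)=(Yx^{(1)},y^{(1)})+(Yx^{(2)},y^{(2)})-(Y\sqrt h,\sqrt h)$$
is continuous in the weak operator topology. By \eqref{ranktwo} with $f=\varpi^n$, we have $\Phi(T^n)=0$ for all $n\geq0$.
On the other hand, $B\sqrt h=0$, because $E\cap F=\emptyset$. By \eqref{ranktwo} with $f=1$,
$$\Phi(B)=\int_Eh\,\dd t\neq0.$$
Thus $B\notin\Alg T$.

It remains to show that $B\in\Alg\Lat T$. Let $\mathcal M\in\Lat T$, let $x\oplus x'\in\mathcal M$, and let
$y\oplus y'\in\mathcal M^\perp$, where $x,y\in\mathcal H$. Set $\nu=(\mathcal E(\cdot)x',y')$. Then
\begin{equation}\label{zeropair}
(p(T_1)x,y)+\int_{\mathbb T}p\,\dd\nu=0\quad\text{for every polynomial }p.
\end{equation}
Hence the function
$$\Psi(z)=((zI-T_1)^{-1}x,y)+\int_{\mathbb T}\frac{\dd\nu(\zeta)}{z-\zeta},\qquad|z|\neq1,$$
vanishes for $|z|>1$. Its first term is analytic outside the compact set $\varpi(\Sigma)\subset\omega$.
By the jump formula for Cauchy integrals, at almost every point of $\mathbb T\setminus\varpi(\Sigma)$ the function $|\Psi|$ has
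nontangential limit $|\dd\nu/\dd\mathbf m|$ from inside the disc. This limit is zero almost everywhere on the set
$\mathbb T\setminus\omega$, which has positive measure. By Privalov's uniqueness theorem \cite[Ch.~III]{koosis}, $\Psi=0$ in the disc.
Consequently, $\nu$ is concentrated on $\varpi(\Sigma)$.

The complement of $\varpi(\Sigma)$ in $\mathbb C$ is connected. By Runge's theorem, \eqref{zeropair} extends to functions analytic in a
neighborhood of $\varpi(\Sigma)$. Take the function equal to $1$ near $\varpi(F_N)$ and to $0$ near the rest of $\varpi(\Sigma)$. We obtain
$$(P_Nx,y)=-\nu(\varpi(F_N))\quad\text{for every block }N.$$
These numbers are summable. By Proposition \ref{proprankone}, $(x,y)=-\nu(\varpi(F))$. This means that
$(B(x\oplus x'),y\oplus y')=0$. Thus $B\mathcal M\subset\mathcal M$.
\end{proof}

\begin{corollary}\label{corideal}
Let $\mathfrak J$ be a two-sided ideal of operators, and let $U$ be an absolutely continuous unitary operator on a nonzero
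Hilbert space. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every contraction $T$ which is quasisimilar to $U$ and satisfies $I-T^*T\in\mathfrak J$ is reflexive.
\item Either $\mathfrak J\subset\mathfrak S_1$, or $U$ is not reductive.
\end{enumerate}
In particular, Theorem A remains true with $\mathfrak J$ in place of $\mathfrak S_1$ if and only if $\mathfrak J\subset\mathfrak S_1$.
\end{corollary}

\begin{proof}
Suppose that (ii) fails. Then $\mathfrak J$ contains a compact operator $K\notin\mathfrak S_1$. Apply Theorem \ref{thmmain} with
$\alpha_j=s_j(K)$. The inequalities $s_j(I-T^*T)\leq s_j(K)$ imply that $I-T^*T\in\mathfrak J$. So (i) fails.

If $\mathfrak J\subset\mathfrak S_1$, then (i) follows from Theorem A. Suppose that $U$ is not reductive, and that $XT=UX$ for a
contraction $T$ and a quasiaffinity $X$. Then $T$ has no singular unitary summand. For $f\in H^\infty$ and $n\geq1$ we have
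$\|f(U)^nXx\|\leq\|X\|\|f(T)\|^n\|x\|$. Since $f(U)$ is normal and $X$ has dense range,
$\|f(T)\|\geq\|f(U)\|=\|f\|_\infty$. So $T$ is reflexive by Theorem B.
\end{proof}

\begin{corollary}
For every two-sided ideal $\mathfrak J\not\subset\mathfrak S_1$ there exists a nonreflexive bounded dissipative operator which has real spectrum,
is quasisimilar to a cyclic selfadjoint operator, and has imaginary part in $\mathfrak J$.
\end{corollary}

\begin{proof}
Choose $\{\alpha_j\}$ as in the proof of Corollary \ref{corideal}, construct $A$ as in the proof of Theorem \ref{thmmain}, and consider $A\oplus M_E$.
It is quasisimilar to $M_\Sigma$, and its imaginary part belongs to $\mathfrak J$ by \eqref{imaa} and Proposition \ref{propblocks}(d).
The proof of Theorem \ref{thmmain}(iii), with $U'=\varpi(M_E)$, shows that $\varpi(A\oplus M_E)$ is not reflexive.
By Runge's theorem, $A\oplus M_E$ and $\varpi(A\oplus M_E)$ generate the same norm closed unital algebra.
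\end{proof}

\begin{remark}
If $U$ is cyclic, then $T$ is cyclic, and $B=I_{\mathcal H}\oplus0$. In this case
$$\Lat(T_1\oplus U')=\Lat T_1\oplus\Lat U',\qquad\text{but}\qquad\Alg(T_1\oplus U')\neq\Alg T_1\oplus\Alg U'.$$
So the splitting of the lattice does not imply the splitting of the algebra (cf. \cite{cw}), even if one summand is unitary and
the other one differs from a unitary operator by an element of $\bigcap_{p>1}\mathfrak S_p$.
\end{remark}

\begin{remark}
All the examples above are of class $C_{11}$. Their blocks are similar to selfadjoint operators, and this is used in
Lemmas \ref{lemnorm} and \ref{lemgram}. The construction does not show whether a nonreflexive contraction $T$ of class $C_{1\cdot}$ with
compact $I-T^*T$ can satisfy $T^{*n}\to0$ strongly.
\end{remark}

\end{document}
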